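\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{How many linear forms does a power of a quadric need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $k$, we show that the $k$th power of a non-degenerate complex quadratic form in $n$ variables has Waring rank $\binom{n+k-1}{k}+O(n^{k-2})$. The catalecticant bound is therefore correct in its first two terms. For $k\geq3$ the same holds for the complete symmetric polynomial and for a general symmetric form of degree $2k$. For powers of quadrics, the error term is optimal among decompositions invariant under the symmetric group.
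\end{abstract}

\section{Introduction}
Identities which write $q_n^k=(x_1^2+\ldots+x_n^2)^k$ as a combination of $2k$th powers of linear forms occur in several subjects. Hilbert used them to solve Waring's problem \cite{Hil09}. Over $\R$ they amount to antipodal cubature formulas of degree $2k+1$ on the sphere, and those with equal weights are spherical designs \cite{DGS77,Rez92}. This paper concerns the old problem of how short such an identity can be.

For $K=\R$ or $\C$, the \emph{Waring rank} $\rk_K F$ of a form $F$ of degree $d$ is the least $N$ for which
\[F=w_1\ell_1^d+\ldots+w_N\ell_N^d,\]
where $w_i\in K$ and the $\ell_i$ are linear forms over $K$. The derivatives of order $k$ of $q_n^k$ span all forms of degree $k$, which gives the \emph{catalecticant bound} \cite{Rez92}
\begin{equation}\label{eq:cat}
\rk_\C q_n^k\ \geq\ D(n,k):=\binom{n+k-1}{k}.
\end{equation}

For $k=2$, a cubature formula of Stroud gives a complex decomposition with at most $D(n,2)+1$ terms when $n\neq8$ \cite{Str67,Rez92,Fla24}. For $k=3$, a formula of Mysovskikh with the symmetry of a regular simplex has $D(n,3)+O(n^2)$ terms \cite{Mys81}. Hinrichs and Novak used it to construct small cubature formulas for product measures \cite{HN07}. For arbitrary $k$, upper bounds of order $n^k$ are given in \cite{HN07,Fla23,Dil25}.

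A short finite difference argument, recorded in Section~\ref{sec:levels}, gives an excess over \eqref{eq:cat} of order $n^{k-1}$. Our main result removes this term. Throughout, $k\geq2$ is fixed, and implied constants do not depend on the number of variables.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[\rk_\C q_n^k=\binom{n+k-1}{k}+O(n^{k-2}).\]
The same estimate holds for $\rk_\R(x_1^2+\ldots+x_{n-1}^2-x_n^2)^k$.
\end{theorem}

For example, $\rk_\C q_n^3=\tfrac16n^3+\tfrac12n^2+O(n)$. Restriction to a hyperplane gives a bound for the definite real form.

\begin{corollary}\label{cor:real}
One has $\rk_\R q_n^k\leq\binom{n+k}{k}+O(n^{k-2})$. Hence $S^{n-1}$ has a cubature formula of degree $2k+1$ with real weights and at most $2\binom{n+k}{k}+O(n^{k-2})$ nodes.
\end{corollary}

The method applies to other symmetric forms. Let $H_{2k}$ be the sum of all monomials of degree $2k$ in $n$ variables. The decompositions of \cite{GM78,BMMN22} give $\rk_\C H_{2k}\leq\binom{n+k}{k}$, which exceeds $D(n,k)$ by about $n^{k-1}/(k-1)!$.

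\begin{theorem}\label{thm:sym}
Let $k\geq3$, and let $F$ be either $H_{2k}$ or a general symmetric form of degree $2k$ in $n$ variables. Then $\rk_\C F=D(n,k)+O(n^{k-2})$.
\end{theorem}

Our decompositions are built on the quadratic space
\[V_{m,r}=\{\xi\in\C^m\mid \xi_1+\ldots+\xi_m=0\}\oplus\C^r\subset\C^{m+r}\]
of dimension $n=m-1+r$, with $r\leq2$. Call a decomposition on $V_{m,r}$ \emph{symmetric} if the permutations of $\xi_1,\ldots,\xi_m$ preserve its set of linear forms up to scalars. Within this class, both bounds for $q_n^k$ are sharp.

\begin{theorem}\label{thm:lower}
Fix $k\geq3$ and $r\geq0$, and let $m$ be sufficiently large. A symmetric decomposition of $q_n^k$ on $V_{m,r}$ has at least
\[D(n,k)+\binom{m}{k-2}-\binom{m}{k-3}\]
terms. If its linear forms are real, it has at least
\[D(n,k)+\binom{m}{k-1}-\binom{m}{k-2}=\binom{n+k}{k}+O(n^{k-2})\]
terms.
\end{theorem}

These results fall short of the exact value of the rank: we do not know whether Theorem~\ref{thm:lower} holds without symmetry. Our real formulas have weights of both signs, so they do not give spherical designs.

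\section{Power sums and levels}\label{sec:levels}
As in Mysovskikh's formulas \cite{Mys81}, we use orbits of the symmetry group $\mathfrak S_m$ of a simplex. Assume $m\geq2k$. Let $y_1,\ldots,y_r$ be the coordinates on $\C^r$ and put $p_d=\sum_i\xi_i^d$. On $V_{m,r}$ we have $p_1=0$. The invariant polynomials are freely generated by $p_2,\ldots,p_m$ and $y_1,\ldots,y_r$.

\begin{definition}
An invariant form has \emph{level at most $j$} if it is a linear combination of monomials
\begin{equation}\label{eq:mon}
y_1^{b_1}\cdots y_r^{b_r}\,p_{d_1}\cdots p_{d_i}\qquad(i\leq j,\quad d_1,\ldots,d_i\geq2).
\end{equation}
For forms of degree $2k$ we write $F\equiv G$ if $F-G$ has level at most $k-2$.
\end{definition}

For a power series $f$, let $[f]$ be its homogeneous part of degree $2k$. Since
\[\Big[\sum_i w_ie^{\ell_i}\Big]=\frac1{(2k)!}\sum_iw_i\ell_i^{2k},\]
an exponential sum $f$ with $N$ terms gives a decomposition of $[f]$ with at most $N$ terms.

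\begin{lemma}\label{lem:level}
An invariant form over $K$ of degree $2k$ and level at most $j$ has a symmetric decomposition over $K$ with $O(m^j)$ terms. The implied constant depends only on $k$ and $r$.
\end{lemma}
\begin{proof}
The number of monomials \eqref{eq:mon} of degree $2k$ is bounded in terms of $k$ and $r$. Each is the part of lowest degree of the invariant exponential sum
\[\prod_{l=1}^r(e^{y_l}-1)^{b_l}\prod_{l=1}^i\Big(\sum_{s=1}^m(e^{\xi_s}-1)^{d_l}\Big).\]
This sum has at most $\prod_l(b_l+1)\prod_l(d_lm+1)=O(m^j)$ terms.
\end{proof}

It therefore suffices to decompose a form up to $\equiv$. For $a\in\C$ let
\[\psi_a=\sum_{i=1}^m(e^{a\xi_i}-1)=\sum_{d\geq2}\frac{a^dp_d}{d!},\]
and for $\underline a=(a_1,\ldots,a_j)$ let
\[M(\underline a)=\sum_{i_1,\ldots,i_j\text{ distinct}}e^{a_1\xi_{i_1}+\ldots+a_j\xi_{i_j}}.\]
We write $1^j$ for $j$ entries equal to $1$. After collecting equal terms, $M(1^j)$ has $\binom mj$ terms and $M(a,1^{k-2})$ has at most $(k-1)\binom m{k-1}$ terms.

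\begin{remark}
Since $[\psi_1^k]=(p_2/2)^k$ and $\psi_1^k$ has at most $\binom{m+k}{k}$ terms, taking $r=0$ gives $\rk_\R q_n^k\leq D(n+2,k)$. To prove Theorem~\ref{thm:main} we must accommodate two more variables at almost no cost.
\end{remark}

Put $h=k-1$ and
\[z=\frac{p_2}{2},\qquad u=\frac{p_3}{6z},\qquad v=\frac{p_4}{12z}-u^2.\]
For a linear form $\eta$ in $y_1,\ldots,y_r$ and numbers $s,P$, let
\[R(\eta;s,P)=(\eta+su)^2+Pv.\]

\begin{lemma}\label{lem:orbit}
Let $\underline a\in\C^{k-1}$, and put $s=\sum_la_l$ and $P=\sum_la_l^2$. Then
\begin{align}
[e^\eta M(\underline a)]&\equiv\tfrac12(a_1\cdots a_{k-1})^2z^{k-1}R(\eta;s,P),\label{eq:small}\\
[e^\eta M(1^k)]&\equiv z^k+\tfrac k2z^{k-1}\big(mR(\eta;h,h)-2hR(\eta;k,k+2)\big).\label{eq:big}
\end{align}
\end{lemma}
\begin{proof}
Inclusion--exclusion over the set partitions $\pi$ of $\{1,\ldots,j\}$ gives
\begin{equation}\label{eq:mob}
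M(a_1,\ldots,a_j)=\sum_\pi\mu(\pi)\prod_{B\in\pi}(m+\psi_{a_B}),\qquad a_B=\sum_{l\in B}a_l.
\end{equation}
Here $\mu(\pi)=1$ for the partition with $j$ blocks and $\mu(\pi)=-1$ for those with $j-1$ blocks. A product of $i$ of the series $\psi_a$ has level at most $i$ in every degree. Hence
\begin{align*}
[e^\eta M(\underline a)]&\equiv[e^\eta\psi_{a_1}\cdots\psi_{a_{k-1}}],\\
[e^\eta M(1^k)]&\equiv\big[e^\eta\big(\psi_1^k+km\psi_1^{k-1}-\tbinom k2\psi_2\psi_1^{k-2}\big)\big].
\end{align*}
We have $\psi_a=a^2z\exp(au+\frac12a^2v+\ldots)$, where the omitted terms are homogeneous rational functions of degree at least $3$. So
\[e^\eta\psi_{a_1}\cdots\psi_{a_{k-1}}=(a_1\cdots a_{k-1})^2z^{k-1}\exp(\eta+su+\tfrac12Pv+\ldots).\]
The last exponential has quadratic part $\frac12R(\eta;s,P)$, which proves \eqref{eq:small}. For \eqref{eq:big}, apply this computation to $(1^{k-1})$ and $(2,1^{k-2})$, and use $[e^\eta\psi_1^k]=z^k$.
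\end{proof}

We also need the standard argument behind \eqref{eq:cat}.

\begin{lemma}\label{lem:cat}
If $F$ is $q_n^k$, $H_{2k}$ or a general symmetric form of degree $2k$ in $n$ variables, then $\rk_\C F\geq D(n,k)$.
\end{lemma}
\begin{proof}
The derivatives of order $k$ of $\sum w_i\ell_i^{2k}$ lie in the span of the $\ell_i^k$. So it suffices to show that $\varphi\mapsto\varphi(\partial)F$ is injective on forms of degree $k$.

Both $q_n^k$ and $H_{2k}$ are positive multiples of $\int\langle x,\cdot\rangle^{2k}d\sigma(x)$, where $\sigma$ is the uniform measure on the unit sphere and on the simplex $\{x_i\geq0,\ \sum x_i=1\}$ respectively. If $\varphi(\partial)F=0$, then $\int\varphi(x)\langle x,\cdot\rangle^kd\sigma(x)=0$. Thus $\varphi$ is orthogonal to every form of degree $k$, so $\int|\varphi|^2d\sigma=0$ and $\varphi=0$. Injectivity is a Zariski open condition, so it also holds for a general symmetric form.
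\end{proof}

\section{Decompositions with two or three large orbits}
Take $r=2$, call the two extra coordinates $y$ and $t$, and let
\[q=p_2+yt.\]
This is a real quadratic form of signature $(m,1)$. For $S\subset\{1,\ldots,m\}$ write $\xi_S=\sum_{i\in S}\xi_i$.

\begin{proposition}\label{prop:three}
Let
\[\eta_0=\Big(\frac{k-1}2-\frac{k^2}m\Big)y-\frac t4,\qquad \eta_1=\eta_0+\frac{2k}my,\qquad\eta_2=\eta_0+y.\]
Then
\begin{align*}
\frac{(2k)!}{2^kk!}\,q^k\equiv{}&\sum_{|S|=k}(\xi_S+\eta_0)^{2k}-m\sum_{|T|=k-1}(\xi_T+\eta_1)^{2k}\\
&+\frac12\sum_{|T|=k-1}\sum_{i\in T}(\xi_T+\xi_i+\eta_2)^{2k}.
\end{align*}
\end{proposition}
\begin{proof}
The right-hand side equals $\frac{(2k)!}{k!}[f]$, where
\[f=e^{\eta_0}M(1^k)-km\,e^{\eta_1}M(1^{k-1})+\tbinom k2e^{\eta_2}M(2,1^{k-2}).\]
By Lemma~\ref{lem:orbit} we have $[f]\equiv z^k+\frac k2z^{k-1}Z$, with
\[Z=m\big(R(\eta_0;h,h)-R(\eta_1;h,h)\big)+2h\big(R(\eta_2;k,k+2)-R(\eta_0;k,k+2)\big).\]
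The terms in $u^2$ and $v$ cancel inside each bracket. The coefficient of $u$ is
\[2h\big(m(\eta_0-\eta_1)+2k(\eta_2-\eta_0)\big)=0.\]
What remains is
\begin{align*}
Z&=m(\eta_0^2-\eta_1^2)+2h(\eta_2^2-\eta_0^2)\\
&=-4k\eta_0y-\frac{4k^2}my^2+4h\eta_0y+2hy^2\\
&=y\Big(-4\eta_0+\Big(2h-\frac{4k^2}m\Big)y\Big)=yt.
\end{align*}
Therefore $[f]\equiv z^k+\frac k2z^{k-1}yt\equiv(q/2)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=n-1$. The three sums in Proposition~\ref{prop:three} together have
\[\binom mk+k\binom m{k-1}\leq\sum_{j=0}^k\binom kj\binom m{k-j}=\binom{m+k}k=D(n,k)\]
terms. By Lemma~\ref{lem:level}, the difference between the two sides needs $O(n^{k-2})$ further real terms. This proves the upper bound for a real form of signature $(n-1,1)$, and hence for $q_n$ over $\C$. The lower bounds follow from Lemma~\ref{lem:cat}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
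Take $m=n$ and set $t=y$ in the decomposition just constructed. Then $q$ becomes $p_2+y^2$, a positive definite form in $n$ variables. This gives the bound on the rank.

Write the decomposition as $\int_{S^{n-1}}\langle x,\cdot\rangle^{2k}d\sigma(x)=\sum_iw_i\langle x_i,\cdot\rangle^{2k}$ with unit vectors $x_i$. Comparing coefficients shows that the nodes $\pm x_i$ with weights $w_i/2$ integrate all forms of degree $2k$ exactly. Forms of lower even degree reduce to this case on multiplying by a power of $q_n$. For forms of odd degree both sides vanish.
\end{proof}

Over $\C$, two large orbits suffice for most symmetric forms. Let $k\geq3$ and $m=n$, and substitute $x_i=\xi_i+y$. A symmetric form $F$ of degree $2k$ in which $p_2^k$ occurs can be scaled so that
\begin{equation}\label{eq:F}
F\equiv z^k+\tfrac k2z^{k-1}(Ay^2+2Byu+Cu^2+Ev)
\end{equation}
for some constants $A,B,C,E$. Put
\[C'=C-h(mh-2k^2),\qquad E'=E-h(m-2k-4).\]

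\begin{proposition}\label{prop:two}
Suppose that $C'\neq0$, that $(m-2h)C+2hm\neq0$, and that the equation
\begin{equation}\label{eq:a}
C'(a^2+k-2)=E'(a+k-2)^2
\end{equation}
has a solution $a\notin\{0,2-k\}$. Then $\rk_\C F\leq D(n,k)+O(n^{k-2})$, with a constant depending only on $k$.
\end{proposition}
\begin{proof}
For $c\in\C$, equation \eqref{eq:big} gives
\[F-[e^{cy}M(1^k)]\equiv\tfrac k2z^{k-1}(A'y^2+2B'yu+C'u^2+E'v),\]
where $A'=A-(m-2h)c^2$ and $B'=B-h(m-2k)c$. The coefficient of $c^2$ in $(B')^2-A'C'$ is
\[h^2(m-2k)^2+(m-2h)C'=(m-2h)C+2hm\neq0.\]
So we can choose $c$ with $(B')^2=A'C'$. Put $\beta=B'/C'$, $s=a+k-2$ and $P=a^2+k-2$. By \eqref{eq:a},
\[A'y^2+2B'yu+C'u^2+E'v=C'(\beta y+u)^2+E'v=\frac{C'}{s^2}R(s\beta y;s,P).\]
As $a\neq0$, equation \eqref{eq:small} shows that for some $\lambda\in\C$
\[F\equiv[e^{cy}M(1^k)]+\lambda[e^{s\beta y}M(a,1^{k-2})].\]
The right-hand side has at most $\binom nk+(k-1)\binom n{k-1}\leq D(n,k)$ terms. Lemma~\ref{lem:level} handles the difference.
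\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Lemma~\ref{lem:cat} it suffices to check the hypotheses of Proposition~\ref{prop:two}. They hold for general $C$ and $E$, because $(a^2+k-2)/(a+k-2)^2$ is a non-constant function of $a$ when $k\geq3$.

For $H_{2k}$, the constants $C$ and $E$ can be read off at $y=0$. There $H_{2k}=[\exp\sum_{d\geq2}p_d/d]$, so
\[k!\,H_{2k}(\xi)\equiv z^k+kh\,z^{k-2}\frac{p_4}4+kh(k-2)z^{k-3}\frac{p_3^2}{18}.\]
Substituting $p_3=6zu$ and $p_4=12z(u^2+v)$ gives $C=2h(2k-1)$ and $E=6h$. Hence $(m-2h)C+2hm>0$, and $C'\neq0$ for large $m$.

As $m\to\infty$ we have $E'/C'\to1/h$. After multiplication by $h/C'$, equation \eqref{eq:a} therefore tends to $(k-2)(a-1)^2=0$. Its solutions tend to $1$, so they lie outside $\{0,2-k\}$ for large $m$.
\end{proof}

\section{Describing the shortest symmetric decompositions}
We now return to the standard quadratic form $q=q_n$. Let $\varphi_1,\ldots,\varphi_D$, with $D=D(n,k)$, be an orthonormal basis of the real forms of degree $k$ in $L^2(S^{n-1},\sigma)$. Their reproducing kernel is
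\[\mathcal K(x,x')=\sum_j\varphi_j(x)\varphi_j(x').\]
The next two lemmas are classical in the theory of designs \cite{DGS77,Rez92}. We include the proofs because we use them for complex nodes and weights.

\begin{lemma}\label{lem:kernel}
For $n\geq2$ one has $\mathcal K(x,x')=\sum_j\kappa_j\,q(x)^jq(x')^j\langle x,x'\rangle^{k-2j}$, where $\kappa_0\neq0$ and
\[\kappa_1=-\frac{k(k-1)}{2(n+2k-2)}\kappa_0.\]
\end{lemma}
\begin{proof}
The shape of $\mathcal K$ follows from its invariance under the orthogonal group. By the reproducing property, $L(x)=x_2\mathcal K(x,e_1)$ is orthogonal to every form of degree $k-1$.

Write $L=L_0+q\varphi$ with $L_0$ harmonic. A homogeneous harmonic polynomial is orthogonal on the sphere to all polynomials of lower degree \cite[Chapter~5]{ABR01}. Thus $0=\int L\varphi\,d\sigma=\int\varphi^2d\sigma$, so $L$ is harmonic. Comparing coefficients in $\Delta L=0$ gives
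\[2j(n+2k-2j)\kappa_j+(k-2j+2)(k-2j+1)\kappa_{j-1}=0\qquad(1\leq j\leq k/2).\]
This yields the value of $\kappa_1$. It also shows that $\kappa_0\neq0$, since $\mathcal K\neq0$.
\end{proof}

\begin{lemma}\label{lem:excess}
Suppose $\int\langle x,\cdot\rangle^{2k}d\sigma(x)=\sum_{i=1}^Nw_i\langle x_i,\cdot\rangle^{2k}$ with $x_i\in\C^n$ and $w_i\in\C$. Choose square roots of the $w_i$ and let $G_{ij}=\sqrt{w_i}\sqrt{w_j}\,\mathcal K(x_i,x_j)$. Then $I-G$ has rank $N-D$.
\end{lemma}
\begin{proof}
Comparing coefficients gives $\sum_iw_iF(x_i)=\int F\,d\sigma$ for every form $F$ of degree $2k$. So the $N\times D$ matrix $U=(\sqrt{w_i}\,\varphi_j(x_i))$ satisfies $U^TU=I$. Hence $G=UU^T$ is an idempotent of rank $D$.
\end{proof}

\begin{lemma}\label{lem:johnson}
Let $g$ be a non-zero polynomial of degree $d\leq k$, and let $m\geq2k$. The matrix $(g(|S\cap T|))$, indexed by the $k$-subsets of $\{1,\ldots,m\}$, has rank at least $\binom md-\binom m{d-1}$.
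\end{lemma}
\begin{proof}
Let $W_i$ be the inclusion matrix with rows indexed by the $i$-subsets and columns by the $k$-subsets. By Gottlieb's theorem \cite{Got66} it has rank $\binom mi$ for $i\leq k\leq m-i$. Since it is real, $W_i^TW_i$ has the same rank. The entries of $W_i^TW_i$ are $\binom{|S\cap T|}i$.

Our matrix is thus $\sum_{i\leq d}g_iW_i^TW_i$ with $g_d\neq0$. For $i<k$, each row of $W_i$ is a linear combination of rows of $W_{i+1}$. So the terms with $i<d$ together have rank at most $\binom m{d-1}$.
\end{proof}

The next proposition shows that a short symmetric decomposition must contain an orbit like the largest one in Proposition~\ref{prop:three}. Write $\mathbf 1_S\in\C^m$ for the indicator vector of $S$, and $\mathbf 1$ for the vector with all entries $1$.

\begin{proposition}\label{prop:mainorbit}
Let $k\geq3$ and let $m$ be sufficiently large. Consider a decomposition of $q^k$ on $V_{m,r}$ into fewer than $2\binom mk$ non-zero, pairwise non-proportional summands, which are permuted by $\mathfrak S_m$. Then for some $w\neq0$ and $c\in\C^r$ it contains all the summands
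\[w\langle x_S,\cdot\rangle^{2k},\qquad x_S=\big(\mathbf 1_S-\tfrac km\mathbf 1,\ c\big),\qquad|S|=k.\]
\end{proposition}
\begin{proof}
Let $x=(a,c)\in V_{m,r}$ be the vector of a summand. Let $m-j$ be the largest multiplicity of an entry of $a$. We first show that $j\leq k$.

Suppose $j\geq k+2$. For large $m$, some union of level sets of $a$ has size between $k+2$ and $m-k-2$. So $a$ has at least $\binom m{k+2}$ rearrangements. At most $m$ of them lie on any one line through the origin, since a vector on that line is determined by one fixed non-zero coordinate. The orbit of the summand then has at least $\binom m{k+2}/m$ elements, which is too many.

If $j\leq k+1$, the most frequent entry of $a$ is unique. The set of the $j$ other positions depends only on the line through $x$. So the orbit has at least $\binom mj$ elements, and this excludes $j=k+1$.

Subtract the most frequent entry from $a$, and let $\underline a$ be the tuple of the $j$ non-zero entries that remain. Because $p_1=0$, the sum over the orbit is a multiple of $[e^\eta M(\underline a)]$, where $\eta=\sum_lc_ly_l$. By \eqref{eq:mob} it has level at most $j$. As $p_2^k$ occurs in $q^k$, some orbit has $j=k$.

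Suppose two entries of $\underline a$ differ for this orbit. Interchanging them fixes a third non-zero entry, so it gives a different line with the same $k$ exceptional positions. The orbit would then have at least $2\binom mk$ elements. Hence $\underline a$ is constant, and rescaling $x$ gives the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Average the decomposition over $\mathfrak S_m$, collect proportional summands and discard zero ones. The summands are now permuted by $\mathfrak S_m$, and their number $N$ has not increased. Since $D\sim\binom mk$, we may assume $N<2\binom mk$.

Rescale the weights as in Lemma~\ref{lem:excess}, and take the orbit given by Proposition~\ref{prop:mainorbit}. On this orbit
\[\langle x_S,x_T\rangle=|S\cap T|+\gamma,\qquad\gamma=\langle c,c\rangle-\frac{k^2}m.\]
Use the same square root of $w$ throughout the orbit. The corresponding principal submatrix of $I-G$ is $(g(|S\cap T|))$, where
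\[g(s)=\binom sk-w\sum_j\kappa_j(k+\gamma)^{2j}(s+\gamma)^{k-2j}.\]
If $g\neq0$ has degree $d$, then Lemmas~\ref{lem:excess} and~\ref{lem:johnson} give
\[N-D\geq\binom md-\binom m{d-1}.\]
For large $m$ this bound increases with $d\leq k$. It remains to show that $d\geq k-2$, and that $d\geq k-1$ in the real case.

Suppose the coefficients of $s^k$ and $s^{k-1}$ in $g$ both vanish. Then
\[w\kappa_0=\frac1{k!}\qquad\text{and}\qquad\gamma=-\frac{k-1}2.\]
In the real case $\gamma\geq-k^2/m$, so this is impossible for large $m$. In the complex case put $\tau=s-\frac{k-1}2$. Then $k+\gamma=\frac{k+1}2$ and
\[k!\binom sk=\tau^k-\frac{k(k^2-1)}{24}\tau^{k-2}+\ldots.\]
By Lemma~\ref{lem:kernel}, the coefficient of $\tau^{k-2}$ in $k!\,g$ equals
\[\frac{k(k-1)(k+1)^2}{8(n+2k-2)}-\frac{k(k^2-1)}{24}=\frac{k(k^2-1)}{24}\cdot\frac{k+5-n}{n+2k-2}.\]
This is non-zero for $n>k+5$, so $d=k-2$.
\end{proof}

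\begin{remark}
The last coefficient vanishes at $(n,k)=(7,2)$ and $(8,3)$. These are the parameters of the $28$ equiangular lines in $\R^7$ and of the $120$ root lines of $E_8$, both of which attain \eqref{eq:cat} \cite{DGS77,Rez92}.
\end{remark}

\appendix
\section{The three orbits in degree four}
For $k=2$ the linear forms of Proposition~\ref{prop:three} are
\[\eta_1=\frac y2-\frac t4,\qquad\eta_0=\eta_1-\frac{4y}m,\qquad\eta_2=\eta_0+y.\]
The table gives the coefficients of the three sums.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccc}
&p_2^2&p_4&p_3&p_2&1\\\hline
\sum_{i<j}(\xi_i+\xi_j+\eta_0)^4&3&m-8&4(m-4)\eta_0&6(m-2)\eta_0^2&\binom m2\eta_0^4\\
-m\sum_i(\xi_i+\eta_1)^4&0&-m&-4m\eta_1&-6m\eta_1^2&-m^2\eta_1^4\\
\frac12\sum_i(2\xi_i+\eta_2)^4&0&8&16\eta_2&12\eta_2^2&\frac m2\eta_2^4
\end{array}\]
The first four columns add up to $3$, $0$, $0$ and $6yt$. The total therefore differs from $3(p_2+yt)^2$ by a binary quartic in $y$ and $t$.

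\end{document}
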